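# External Products and Algebraic Equivalence for Higher Chow Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed proper subfield of $\mathbb C$. We determine which higher cycles over $k$ have nonzero external product with every algebraically trivial cycle whose Abel–Jacobi image is not defined over $k$. This replaces the regulator hypothesis in a theorem of Rosenschon and Saito by a necessary and sufficient condition, which also holds for some cycles with vanishing regulator. We then find the exact range in which their theorem extends from algebraically trivial to homologically trivial cycles.

## Introduction

Let $k\subsetneq\mathbb C$ be an algebraically closed field, $X$ a smooth quasi-projective $k$-variety, and $Y$ a smooth complex projective variety. Chow groups, cohomology and Abel–Jacobi maps are taken with rational coefficients unless stated otherwise. For $\zeta\in \mathrm{CH}^p(X,m)$ and $\eta\in \mathrm{CH}^q(Y)$ we study the vanishing of
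$$\zeta\times\eta\in \mathrm{CH}^{p+q}(X_{\mathbb C}\times Y,m).$$
Call a homologically trivial cycle $\eta$ *nonconstant* if the normal function obtained by spreading it out over $k$ has nonzero cohomology class. For $\eta\in\mathrm{CH}^q_{\rm alg}(Y)$, this means that its Abel–Jacobi image is not defined over $k$, see (1.1).

Rosenschon and Saito [23, (0.1)] proved that $\zeta\times\eta\ne0$ for nonconstant $\eta\in\mathrm{CH}^q_{\rm alg}(Y)$, provided that $X$ is projective, $m>0$, and $\zeta$ has nonzero class in reduced Deligne cohomology. The case where $Y$ is defined over $k$ is treated in [22], and was extended for zero-cycles by Kerr [17]. These results all require a nonzero Hodge-theoretic invariant of $\zeta$. With finite coefficients there are injectivity theorems for special $Y$ without such a requirement, see Schoen [25] and Alexandrou–Zhou [1].

We say that $\zeta$ is *algebraically trivial* if it is the difference of two fibers of a class in $\mathrm{CH}^p(X\times T,m)$, where $T$ is a smooth connected $k$-variety, not necessarily proper. We say that $\zeta$ is *stably algebraically trivial* if $\zeta\times z$ is algebraically trivial for some usual cycle $z$ with nonzero cohomology class on a smooth projective $k$-variety.

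**0.1. Theorem.** *Let $\zeta\in\mathrm{CH}^p(X,m)$ with $m\ge0$.*

(i) *One has $\zeta\times\eta\neq0$ for all $Y$, all $q$ and all nonconstant $\eta\in \mathrm{CH}^q_{\rm alg}(Y)$ if and only if $\zeta$ is not stably algebraically trivial.*

(ii) *If $\zeta$ is not algebraically trivial, then $\zeta\times\eta\ne0$ for every nonconstant $\eta\in\mathrm{CH}^q_{\rm alg}(Y)$, provided that $q\in\{1,2,\dim Y\}$ or $Y$ satisfies the Lefschetz standard conjecture. If $\zeta$ is algebraically trivial, then $\zeta\times\eta=0$ for some nonconstant divisor $\eta$ on a curve.*

A version for sums of products is given in (2.2). Stably algebraically trivial cycles have zero reduced Deligne class by (1.4), so (i) contains the theorem of [23].

By (ii), the hypothesis on $\zeta$ cannot be weakened to nonvanishing, or even to indecomposability. Indeed, the indecomposable cycles of [22, (0.3)] are products with divisors algebraically equivalent to zero. Removing the word "stably" from (i) is equivalent to the conjecture that homological and numerical equivalence agree over $k$, see (2.5). We do not compute the annihilator of each individual $\eta$.

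The new hypothesis is strictly weaker than the old one for every $m$.

**0.2. Theorem.** *For each $m\ge1$ there are a countable field $k$ as above, a smooth projective $k$-variety $X$, and a cycle $\zeta\in\mathrm{CH}^p(X,m)$ which vanishes in Deligne cohomology but is not stably algebraically trivial.*

There remains the hypothesis that $\eta$ is algebraically trivial. It was observed in [23, (2.6)] that homological triviality suffices when $m\ge2q$. We show that this bound is optimal for every $q\geq2$.

**0.3. Theorem.** *Fix $m,q\ge1$. The following are equivalent.*

(a) *For all $k$ and all smooth projective $X$ and $Y$, one has $\zeta\times\eta\ne0$ whenever $\zeta\in\mathrm{CH}^p(X,m)$ has nonzero reduced Deligne class and $\eta\in\mathrm{CH}^q_{\rm hom}(Y)$ is nonconstant.*

(b) *Either $q=1$ or $m\ge2q$.*

The nonvanishing in (0.1) comes from the localization sequence and a cycle-valued form of the geometric height pairing, cf. [5]. The auxiliary cycle $z$ lets us avoid Griffiths' conjecture on incidence equivalence, for which see [21]. Inverting such cycles is in the spirit of O'Sullivan [20]. Theorem (0.2) follows Nori's method [19], which was applied to higher cycles by Müller-Stach [18] and Collino [12]. The counterexamples in (0.3) use finite correspondences, Jouanolou's device and excision. They also use the relation between primitive classes and the Radon transform, as in Beilinson's note [6].

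Section 1 fixes the definitions. Theorems (0.1), (0.2) and (0.3) are proved in Sections 2, 3 and 4 respectively.

## 1. Preliminaries

The cohomology of a $k$-variety means that of its complex points. We use the localization sequence for higher Chow groups [8]. On singular schemes we use the usual compatibilities among proper push-forwards, Gysin maps and first Chern classes, see [13].

**1.1. Nonconstant cycles.** A *model* of $\eta\in\mathrm{CH}^q_{\rm hom}(Y)$ consists of a smooth projective morphism $f:\mathcal Y\to S$ to a smooth connected $k$-variety, a cycle $\tilde\eta\in\mathrm{CH}^q(\mathcal Y)$, and a $k$-embedding $k(S)\to\mathbb C$ along which $(\mathcal Y,\tilde\eta)$ pulls back to $(Y,\eta)$. The Leray spectral sequence gives a class
$$\xi(\eta)\in H^1(S,R^{2q-1}f_*\mathbb Q).\tag{1.1.1}$$
We call $\eta$ *nonconstant* if $\xi(\eta)\ne0$. This is condition (2.5.2) of [23].

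The condition is independent of the model. Indeed, for a dominant morphism $S'\to S$ the image of $\pi_1(S')$ has finite index in $\pi_1(S)$, so pull-back is injective on $H^1$. Restriction to a general linear curve section $U\subset S$ over $k$ is also injective on $H^1$, since $\pi_1(U)\to\pi_1(S)$ is surjective. As $k(U)$ embeds in $\mathbb C$ over $k$, every family with nonzero class (1.1.1) yields a nonconstant cycle.

Suppose $\eta$ is algebraically trivial. Its Abel–Jacobi image is *defined over $k$* if a nonzero multiple of it is a $k$-point of the $\mathbb C/k$-trace of $J^q_{\rm alg}(Y)$. The image spreads out to a section of an abelian scheme, and $\xi(\eta)$ is the class of that section. If the image is defined over $k$, a multiple of this section is a constant section of a constant abelian subscheme, for a suitable model. Hence $\xi(\eta)=0$. The converse is proved in [23, (2.5)].

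**1.2. Algebraic equivalence.** For $\gamma\in\mathrm{CH}^p(X\times T,m)$ and $P\in T(k)$, write $\gamma(P)$ for the restriction to $X\times P$, and extend this notation linearly to zero-cycles.

The algebraically trivial cycles $\gamma(P)-\gamma(Q)$ form a $\mathbb Q$-subspace, as one sees by taking products of parameter spaces. They are preserved by pull-back, proper push-forward and multiplication by any class. One may always take $T$ to be a curve, by normalizing an irreducible curve through $P$ and $Q$.

**1.3. Reduced Deligne cohomology.** Let $H_{\mathcal D}$ denote absolute Hodge cohomology [4], and let $cl$ be the cycle map. Let $X$ be smooth projective and $m\geq1$. Put $H=H^{2p-m-1}(X)(p)$, which has weight $-m-1$. Then
$$H_{\mathcal D}^{2p-m}(X,\mathbb Q(p))=\mathrm{Ext}^1_{\rm MHS}(\mathbb Q,H).$$
Let $H'$ be the quotient of $H$ by the sum of its substructures isomorphic to $\mathbb Q(1)$, so that $H'=H$ if $m>1$. The *reduced* Deligne cohomology is $\mathrm{Ext}^1_{\rm MHS}(\mathbb Q,H')$.

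**1.4. Lemma.** *Let $X$ be smooth projective and $m\ge1$.*

(i) *Let $T$ be a smooth connected complex curve and $\gamma\in H^{2p-m}_{\mathcal D}(X\times T,\mathbb Q(p))$. Then the reduced class of $\gamma(P)$ is independent of $P\in T$.*

(ii) *A stably algebraically trivial cycle has zero reduced class.*

*Proof.* The complex $R\Gamma(X)$ splits in $D^b\mathrm{MHS}$. Projecting to $H'$, we obtain from $\gamma$ an element of the middle term of the exact sequence
$$\mathrm{Ext}^1(\mathbb Q,H')\to\mathrm{Hom}(\mathbb Q,H'[1]\otimes R\Gamma(T))\to\mathrm{Hom}(\mathbb Q,H'\otimes H^1(T)).$$
The weights of $H^1(T)$ are $1$ and $2$, and $\mathrm{Gr}^W_2H^1(T)$ is a sum of copies of $\mathbb Q(-1)$. So the last term vanishes, which proves (i).

For (ii), suppose $\zeta\times z=\gamma(P)-\gamma(Q)$, with $z$ on $W$. Choose a Hodge class on $W$ pairing to $1$ with $[z]$, and lift it to Deligne cohomology. Multiply $cl(\gamma)$ by this lift, push forward along $W$, and apply (i). ∎

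**1.5. Cycles on products of curves.** For each $m\ge1$ there are a product $X=C_1\times\dots\times C_n$ of smooth projective curves and a cycle $\zeta\in\mathrm{CH}^p(X,m)$ with nonzero reduced class, such that
$$n+m=2p-1,\qquad p=\min\{r\ge2: 2r>m\}.\tag{1.5.1}$$
For $m=1$, take a general product of two elliptic curves [11]. For even $m$, take a suitable modular curve [3]. For odd $m\ge3$, take $n=0$ and a cyclotomic element [2]. In each case the data are defined over a countable algebraically closed field.

Choose points $o_j\in C_j$, and let $\varpi_j=\Delta-o_j\times C_j-C_j\times o_j$ be the projector to $H^1(C_j)$. Applying the $\varpi_j$ does not change the reduced class. We therefore assume that $\varpi_j\zeta=\zeta$ for all $j$.

## 2. Proof of Main Theorem

**2.1. Lemma.** *Let $g:W\to\Sigma$ be a morphism of smooth projective $k$-varieties, and $F\subset\Sigma$ a closed reduced curve. Let $\epsilon$ be a $\mathbb Q$-divisor on $\Sigma$ of degree zero on every component of $F$. If $\beta\in\mathrm{CH}^r(X\times W,m)$ vanishes outside $X\times g^{-1}(F)$, then $\beta\cdot g^*\epsilon$ is algebraically trivial.*

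*Proof.* Let $D=g^{-1}(F)$, with inclusion $i:D\to W$. By localization, $\beta=i_*\alpha$ for a higher cycle $\alpha$ on $X\times D$. We may assume $\epsilon=c_1(L)$ for a line bundle $L$. Then $L|_F$ is a point of the smooth connected group $G=\mathrm{Pic}^0(F)$, see [9, 9.2].

Let $\mathcal P$ be the pull-back to $X\times D\times G$ of a Poincaré bundle on $F\times G$, and put
$$\gamma=i_*\bigl(c_1(\mathcal P)\cap(\alpha\times[G])\bigr)\in\mathrm{CH}^{r+1}(X\times W\times G,m).$$
For $x\in G(k)$ we have $\gamma(x)=i_*(c_1(\mathcal P_x)\cap\alpha)$. Thus $\gamma(0)=0$, and $\gamma(L|_F)=\beta\cdot g^*\epsilon$ by the projection formula. ∎

**2.2. Theorem.** *Let $\zeta_1,\dots,\zeta_r\in\mathrm{CH}^p(X,m)$ and $\eta_1,\dots,\eta_r\in\mathrm{CH}^q_{\rm alg}(Y)$. Assume that the $\xi(\eta_i)$ are linearly independent and that $\sum_i\zeta_i\times\eta_i=0$. Then every $\zeta_i$ is stably algebraically trivial. If $q\in\{1,2,\dim Y\}$, or if $Y$ satisfies the Lefschetz standard conjecture, then every $\zeta_i$ is algebraically trivial.*

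*Proof. Step 1: spreading out.* There are a smooth connected projective curve $C$, a correspondence $\Gamma\in\mathrm{CH}^q(C\times Y)$ and divisors $\delta_i$ of degree zero with $\eta_i=\Gamma_*\delta_i$. To get a single curve, apply Bertini's theorem in the product of the parameter curves of the $\eta_i$. Choose an idempotent $\pi\in\mathrm{End}(J(C))\otimes\mathbb Q$ having the same kernel on $H^1(C)$ as $\Gamma_*$, and put $\epsilon_i=\pi\delta_i$.

Spread out these data to families $f:\mathcal Y\to S$ and $h:\mathcal C\to S$. Higher Chow groups commute with the limit over smooth finitely generated $k$-subalgebras of $\mathbb C$. So we may assume
$$\textstyle\sum_i\zeta_i\times\tilde\eta_i=0\quad\text{on }X\times\mathcal Y.\tag{2.2.1}$$
By semisimplicity of monodromy [14], there is a morphism of local systems $\psi:R^{2q-1}f_*\mathbb Q\to R^1h_*\mathbb Q$ with $\psi\Gamma_*=\pi$. Since also $\Gamma_*\pi=\Gamma_*$ on cohomology, we get
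$$\psi\,\xi(\eta_i)=\xi(\epsilon_i),\qquad\Gamma_*\xi(\epsilon_i)=\xi(\eta_i).\tag{2.2.2}$$
In particular the $\xi(\epsilon_i)$ are linearly independent. By (1.1), all these properties survive restriction to a general curve in $S$. We assume from now on that $S$ is an affine curve.

*Step 2: the height matrix.* Complete $\mathcal C$ to a smooth projective surface $\Sigma$, fibered over the smooth completion of $S$. By Zariski's lemma, $\epsilon_i$ extends to a $\mathbb Q$-divisor $\bar\epsilon_i$ orthogonal to all components of all fibers.

By the Hodge index theorem, a linear combination of the $\bar\epsilon_i$ has negative square unless its cohomology class is a multiple of the fiber class. In that case its class (1.1.1) vanishes, so the combination is trivial. Hence the matrix $(\bar\epsilon_i\cdot\bar\epsilon_j)$ is negative definite.

Choose a smooth projective compactification $W$ of $\mathcal Y\times_S\mathcal C$ on which the projection extends to $g:W\to\Sigma$. Since $f$ is proper, $g^{-1}(\mathcal C)=\mathcal Y\times_S\mathcal C$. Let $\bar\eta_i\in\mathrm{CH}^q(W)$ extend the pull-back of $\tilde\eta_i$, and define
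$$z_{ij}=\bar\eta_i\cdot g^*\bar\epsilon_j\in\mathrm{CH}^{q+1}(W).$$
By (2.2.1), Lemma (2.1) applies to $\beta=\sum_i\zeta_i\times\bar\eta_i$ and $F=\Sigma\setminus\mathcal C$. Therefore
$$\textstyle\sum_i\zeta_i\times z_{ij}\ \text{ is algebraically trivial for each }j.\tag{2.2.3}$$

*Step 3: the classes of the $z_{ij}$.* We claim that there is a class $\Psi\in H^*(W)$ with
$$\int_W\Psi\cup[z_{ij}]=\bar\epsilon_i\cdot\bar\epsilon_j\quad\text{for all }i,j.\tag{2.2.4}$$
View $\psi$ as a monodromy invariant cohomology class on the fibers of $\mathcal Y\times_S\mathcal C\to S$. By the global invariant cycle theorem [14], it is the restriction of a class $\Psi$ on $W$. Put $u_i=g_*(\Psi\cup[\bar\eta_i])\in H^2(\Sigma)$.

Over $S$, the correspondence $\Psi$ respects the Leray filtrations and induces $\psi$. So $u_i$ vanishes on the fibers, and its class in $H^1(S,R^1h_*\mathbb Q)$ is $\xi(\epsilon_i)$, by (2.2.2). Since $H^2(S)=0$, the difference $u_i-[\bar\epsilon_i]$ vanishes on $\mathcal C$. It is thus a combination of fiber components, and is orthogonal to $\bar\epsilon_j$. This proves (2.2.4).

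On $W'=W^r$ put $z_i=\sum_j\mathrm{pr}_j^*z_{ij}$. The classes $[z_i]$ are linearly independent by (2.2.4), and $\sum_i\zeta_i\times z_i$ is algebraically trivial by (2.2.3). Take the external product of this sum with $z_2\times\dots\times z_r$, and antisymmetrize in the $r$ copies of $W'$. The terms with $i\ge2$ cancel, so
$$\zeta_1\times\sum_{\sigma\in\mathfrak S_r}\mathrm{sgn}(\sigma)\,z_{\sigma(1)}\times\dots\times z_{\sigma(r)}$$
is algebraically trivial. The second factor has nonzero cohomology class by the Künneth formula. Hence $\zeta_1$ is stably algebraically trivial, and so is every $\zeta_i$ by symmetry.

*Step 4: the last assertion.* Suppose first that $Y$ is a curve. Then $W$ is a threefold and the $z_{ij}$ are $1$-cycles. Every linear form on the Hodge classes in $H^4(W)$ is given by a Hodge class in $H^2(W)$, hence by a divisor. So we may take $\Psi$ in (2.2.4) to be a divisor class. Multiplying (2.2.3) by it and pushing forward to $X$, we find that $\sum_i(\bar\epsilon_i\cdot\bar\epsilon_j)\zeta_i$ is algebraically trivial for all $j$. The matrix is invertible, so each $\zeta_i$ is algebraically trivial.

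In general, let $n=\dim Y$ and let $L$ be a Lefschetz operator. In each of the stated cases there is an algebraic correspondence $\theta$ such that $(x,y)\mapsto\int x\cup\theta_*y$ is a polarization of $H^{2q-1}(Y)$.

- Under the Lefschetz standard conjecture, the primitive decomposition and the inverse Lefschetz isomorphisms are algebraic, which gives $\theta$.
- For $q=1$ or $q=n$, use $L^{n-1}:H^1\to H^{2n-1}$ or its inverse, up to sign. The inverse is algebraic by the Lefschetz $(1,1)$ theorem.
- For $q=2<n$, use $\pm L^{n-3}$ with opposite signs on $H^3_{\rm prim}$ and $LH^1$. The projector onto $LH^1$ is $L(L^{n-1})^{-1}L^{n-2}$, which is algebraic.

A polarization is nondegenerate on every Hodge substructure, so $({}^t\Gamma\circ\theta)_*$ is injective on $\Gamma_*H^1(C)$. Put $\eta_i'=({}^t\Gamma\circ\theta)_*\eta_i\in\mathrm{CH}^1_{\rm alg}(C)$. By semisimplicity of monodromy, the $\xi(\eta'_i)$ are linearly independent. Since $\sum_i\zeta_i\times\eta_i'=0$, we are reduced to the curve case. ∎

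**2.3. Proposition.** *Let $\zeta\in\mathrm{CH}^p(X,m)$ be algebraically trivial. Then there are a smooth complex projective curve $Y$ and a nonconstant $\eta\in\mathrm{CH}^1_{\rm alg}(Y)$ with $\zeta\times\eta=0$.*

*Proof.* We may assume $\zeta\ne0$. After subtracting a constant family, we have a smooth connected affine curve $T$, points $P_0,P_1\in T(k)$ and a class $\gamma$ on $X\times T$ with
$$\gamma(P_0)=0,\qquad\gamma(P_1)=\zeta.$$
Let $\bar T$ be the smooth completion of $T$. For $i=0,1$, choose a regular function $x_i$ on the affine curve $\bar T\setminus\{P_i\}$ which vanishes on $\bar T\setminus T$ and is unramified at $P_{1-i}$. It has a pole at $P_i$.

Let $D$ be the image of $\nu=(x_0,x_1):\bar T\to\mathbb P^1\times\mathbb P^1$. The map $\nu$ is unramified at $P_i$, and $\nu^{-1}\nu(P_i)=\{P_i\}$. So $\nu$ is birational onto $D$, and $D$ is smooth at $\nu(P_0)$ and $\nu(P_1)$. These are its only points outside $\mathbb A^2$.

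An irreducible equation of $D\cap\mathbb A^2$ is a rational function with divisor $D-D_\infty$, where $D_\infty$ is effective and its support is the union of the two lines at infinity. Blow up points of $D\cap D_\infty$ successively. Each center is a smooth point of $D$. Thus the divisor of zeros remains the strict transform of $D$, and its intersection number with the divisor of poles drops by one.

We obtain a morphism $\Sigma\to\mathbb P^1$ whose fiber over $0$ is the strict transform, still denoted by $D$. We also write $\nu$ for the lift $\bar T\to\Sigma$. The components of $\Sigma\setminus\mathbb A^2$ are smooth and generate $\mathrm{Pic}\,\Sigma$. The last exceptional curve $E_i$ over $\nu(P_i)$ satisfies $\nu^*E_i=P_i$, so it is a section. The fibers are connected, since $D$ is integral.

Let $o$ be the origin of $\mathbb A^2$, and put $\Sigma^\circ=\Sigma\setminus\{o\}$. Replace $T$ by its open subset $\nu^{-1}(\Sigma^\circ)$, which contains $P_0$ and $P_1$. Then $\nu:T\to\Sigma^\circ$ is finite, and we define $\beta=\nu_*\gamma$. The projective bundle formula, the blow-up formula and localization give
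$$\mathrm{CH}^{p+1}(X\times\Sigma^\circ,m)=\mathrm{CH}^{p+1}(X,m)\oplus\bigl(\mathrm{CH}^p(X,m)\otimes\mathrm{CH}^1(\Sigma)\bigr).$$
The first component of $\beta$ is zero, as one sees by restricting to a point outside $D$. So $\beta=\sum_l\beta_l\times L_l$ with $L_l\in\mathrm{CH}^1(\Sigma)$.

Let $E\subset\Sigma^\circ$ be a complete irreducible curve which is smooth or disjoint from $D$. Pull $\beta$ back to the product of $X$ with the normalization of $E$, and push it forward to $X$. By base change we get
$$\textstyle\sum_l(L_l\cdot E)\,\beta_l=\gamma(\nu^*E).\tag{2.3.1}$$
If $E$ is a component of $\Sigma\setminus\mathbb A^2$, then $\nu^*E$ is supported on $\{P_0,P_1\}$, so the right side lies in $\mathbb Q\zeta$. These curves generate $\mathrm{CH}^1(\Sigma)$, on which the intersection form is nondegenerate. Hence
$$\beta=\zeta\times\bar\eta\quad\text{for some }\bar\eta\in\mathrm{CH}^1(\Sigma).$$
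By (2.3.1), $\bar\eta\cdot E_0=0$ and $\bar\eta\cdot E_1=1$. Also $\bar\eta$ is orthogonal to every component of every fiber other than $D$. It is then orthogonal to $D$ too, because $D$ is a whole fiber.

Let $Y$ be the fiber over a point $t\in\mathbb C\setminus k$, and let $\eta=\bar\eta|_Y$, which has degree zero. Since $\beta$ is supported on $X\times D$, we have $\zeta\times\eta=0$. If $\xi(\eta)$ were zero, $[\bar\eta]$ would be a combination of fiber components. By Zariski's lemma it would be a multiple of the fiber class. This is impossible, because $\bar\eta\cdot E_0\ne\bar\eta\cdot E_1$. ∎

**2.4. Proof of Theorem (0.1).** Part (ii) and the "if" part of (i) follow from (2.3) and from (2.2) with $r=1$.

Suppose that $\zeta\times z$ is algebraically trivial, where $z$ lies on $W$ and $[z]\ne0$. By (2.3) there is a nonconstant divisor $\delta$ on a curve $C$ with $\zeta\times z\times\delta=0$. The cycle $\eta=z\times\delta$ on $W_{\mathbb C}\times C$ is algebraically trivial, and $\xi(\eta)=[z]\otimes\xi(\delta)\ne0$. This proves the "only if" part. ∎

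**2.5. Proposition.** *Stable algebraic triviality implies algebraic triviality for all $X,p,m$ if and only if homological and numerical equivalence agree on smooth projective $k$-varieties.*

*Proof.* Suppose $\zeta\times z$ is algebraically trivial and $\deg(z\cdot z')=1$ for some cycle $z'$. Multiplying by $z'$ and pushing forward shows that $\zeta$ is algebraically trivial. This gives one implication.

Conversely, let $z\in\mathrm{CH}^r(W)$ be numerically trivial with $[z]\ne0$. Let $w=\dim W$, and let $h$ be a hyperplane class. Every element of $K_0(W)$ is the difference of a vector bundle and a trivial bundle. So, after scaling $z$, there are bundles $E_0,\dots,E_w$ of a common rank $\rho$ with $\mathrm{ch}(E_n)=\rho+nz$.

For $w+1$ large values of $a$, the bundles $E_n(a)$ and $\mathcal O(a)$ define embeddings $u_{n,a}$ of $W$ into one product $G$ of a Grassmannian and a projective space. The ring $\mathrm{CH}^*(G)$ is generated by the hyperplane class of the second factor and the classes $b_j=\mathrm{ch}_j(\mathcal Q\boxtimes\mathcal O(-1))$ for $j\geq1$, where $\mathcal Q$ is the universal quotient. Under $u_{n,a}$, the hyperplane class pulls back to $ah$, the class $b_r$ to $nz$, and the other $b_j$ to zero.

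Take dual homogeneous bases $e_i,e_i^\vee$ of $\mathrm{CH}^*(G)$. The graph of $u_{n,a}$ has class $\sum_iu_{n,a}^*e_i\times e_i^\vee$. This is a polynomial in $n$ and $a$ of degree at most $w$ in each variable. Its coefficient of $n^1a^0$ has the form $z\times\zeta$ with $\zeta\in\mathrm{CH}_r(G)$. The identity $u^*_{n,a}b_r=nz$ gives $\deg(\zeta\cdot b_r)=1$.

Put $X=G\setminus\bigcup u_{n,a}(W)$. By interpolation, $z\times\zeta$ is a combination of the graphs, so it vanishes on $W\times X$. Thus $\zeta|_X$ is stably algebraically trivial. If it were algebraically trivial, $\zeta$ would be algebraically equivalent on $G$ to a sum of cycles on the $u_{n,a}(W)$. Since $z$ is numerically trivial, this would give $\deg(\zeta\cdot b_r)=0$, a contradiction. ∎

## 3. Examples with vanishing regulator

**3.1. Construction.** Let $(X_1,\zeta_1)$ be as in (1.5), over a countable algebraically closed field $k_0$. Let $Q$ be a smooth quadric fourfold, and let $e\in\mathrm{CH}^2(Q)$ be the difference of the two classes of planes. Then $e$ is primitive and $\deg e^2=2$. Put
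$$X_0=X_1\times Q,\qquad\zeta_0=\zeta_1\times e\in\mathrm{CH}^p(X_0,m),\qquad n=\dim X_0-1.$$
The reduced class of $\zeta_0$ is nonzero. By (1.5.1) and since $n\ge3$, we have $2p-m=n+2<2n$.

Let $\mathcal X\to S$ be the family of smooth hypersurfaces of $X_0$ of a sufficiently large degree, for a product polarization. Nori's theorem [19] says that $H^i(X_0\times T,\mathcal X_T)=0$ for $i\le2n$ and every smooth morphism $T\to S$. Hence
$$H_{\mathcal D}^{2p-m}(X_0\times T,\mathbb Q(p))\xrightarrow{\ \sim\ }H_{\mathcal D}^{2p-m}(\mathcal X_T,\mathbb Q(p)).\tag{3.1.1}$$
Embed $k=\overline{k_0(S)}$ in $\mathbb C$ over $k_0$. Let $X$ be the geometric generic fiber, and let $\zeta=\zeta_0|_X$.

**3.2. Proof of Theorem (0.2).** The class $cl(\zeta_0)$ comes from the substructure $(\bigotimes_jH^1(C_j))\otimes\mathbb Qe$ of $H^{n+1}(X_0)$. This substructure is primitive, so it restricts to zero on $X$ by the weak Lefschetz theorem. Thus $cl(\zeta)=0$.

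Suppose that $\zeta\times z=\gamma(P_1)-\gamma(P_0)$, with $z$ on $W$ and $[z]\neq0$. Spread this relation out over a connected étale $S$-scheme $S'$. We get a smooth projective morphism $w:\mathcal W\to S'$, and a smooth family $\mathcal T\to S'$ of connected curves with sections $P_0,P_1$.

By semisimplicity, the fiber of $w$ has a monodromy invariant Hodge class pairing to $1$ with $[z]$. By [14], this class extends to a Hodge class on a smooth compactification of $\mathcal W$. It therefore lifts to an absolute Hodge cohomology class $z'$ on $\mathcal W$ with $w_*(cl(z)\cup z')=1$.

Multiply $cl(\gamma)$ by $z'$ and push forward along $w$. This gives a class $\gamma'$ on $\mathcal X_{\mathcal T}$ such that $P_1^*\gamma'-P_0^*\gamma'$ is the pull-back of $cl(\zeta_0)$ to $\mathcal X_{S'}$. By (3.1.1) for $\mathcal T$, the class $\gamma'$ extends to $X_0\times\mathcal T$. By (3.1.1) for $S'$, the same relation then holds on $X_0\times S'$. Restricting to a point of $S'$ and using (1.4)(i), we find that $\zeta_0$ has zero reduced class, a contradiction. ∎

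## 4. Homologically trivial cycles

The counterexamples needed for (0.3) come from the following statement.

**4.1. Theorem.** *Let $X$ be a smooth affine $k$-variety, and let $\zeta\in\mathrm{CH}^p(X,m)$ with $\dim X+m<2p$. Then there are a smooth complex projective variety $Y$ of dimension $2p-1$ and a nonconstant $\eta\in\mathrm{CH}^p_{\rm hom}(Y)$ with $\zeta\times\eta=0$.*

We work in Voevodsky's category of motives with rational coefficients [26], and view $\zeta$ as a morphism $M(X)[m]\to\mathbb Q(p)[2p]$. Put $d=2p$ and
$$V=\{(x,\ell)\in\mathbb P^p\times\check{\mathbb P}^p: x\notin\ell\}.$$
This is a smooth affine variety of dimension $d$, and a torsor under a vector bundle over $\mathbb P^p$. So $M(V)=M(\mathbb P^p)$. Let $c:\mathbb Q(p)[2p]\to M(V)$ be the inclusion of the top summand. Its Betti realization $[c]$ generates $H_d(V)$.

**4.2. Lemma.** *There is a nonempty closed subset $D\subsetneq V$ such that, over any extension of $k$, the morphism $c\circ\zeta$ factors through the motive of every open neighborhood of $D$.*

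*Proof.* By [15, Theorem 8.1] and [26, 4.2.3], the group $\mathrm{Hom}(M(X)[m],M(\mathbb P^p))$ is the $m$-th homology of the complex $\mathrm{Cor}(X\times\Delta^\bullet,\mathbb P^p)\otimes\mathbb Q$ of finite correspondences. Using the normalized complex, represent the image of $c\circ\zeta$ by a correspondence $Z$ from $X\times\Delta^m$ to $\mathbb P^p$ all of whose faces vanish.

The support $|Z|$ is finite over $X\times\Delta^m$, hence affine. The torsor $V$ therefore has a section over it. That is, $|Z|\to\mathbb P^p$ lifts to $\sigma:|Z|\to V$. Transporting $Z$ by $\sigma$ gives a finite correspondence $Z'$ from $X\times\Delta^m$ to $V$, whose support maps isomorphically onto $|Z|$. The faces of $Z'$ are supported on $|Z'|$ and push forward to the faces of $Z$, so they vanish.

Since $M(V)=M(\mathbb P^p)$, the correspondence $Z'$ represents $c\circ\zeta$. We have $\dim|Z|\leq\dim X+m<d$, so we can take for $D$ any nonempty proper closed subset containing $\sigma(|Z|)$. ∎

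**4.3. Lemma.** *There is a birational morphism $\phi:V\to V'$ to an affine $k$-variety such that $\phi(D)$ is a point and $\phi_*[c]\ne0$ in $H_d(V')$.*

*Proof.* Let $I\subset\mathcal O(V)$ be the ideal of $D$, and let $R=k+I$. Étale cohomology with finite coefficients takes Milnor squares of rings to Mayer–Vietoris sequences [7, §1.3]. This gives an exact sequence
$$H^d_{\text{ét}}(\mathrm{Spec}\,R,\mathbb Z/2)\to H^d(V,\mathbb Z/2)\to H^d(D,\mathbb Z/2).$$
The last group vanishes because $D$ is affine of dimension less than $d$. Étale cohomology commutes with filtered unions of rings. So the generator of $H^d(V,\mathbb Z/2)$ comes from $V'=\mathrm{Spec}\,R'$ for a finitely generated subalgebra $R'\subset R$. Since $I\neq0$, we can enlarge $R'$ so that $\phi:V\to V'$ is birational. By construction $\phi(D)$ is a point.

The map $H_d(V,\mathbb Z)\to H_d(V',\mathbb Z)$ is nonzero, as one sees by pairing with the lifted class modulo $2$. Its target is torsion-free, because $V'$ has the homotopy type of a CW complex of dimension at most $d$, see [16]. So the map is nonzero with rational coefficients. ∎

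**4.4. Construction.** Embed $V'$ in an affine space, and let $\Sigma_0$ be its projective closure. Re-embed $\Sigma_0$ in $\mathbb P=\mathbb P^N$ by the cubic Veronese map. Then $N>d$, and $V'=\Sigma_0\setminus H_\infty$ for a hyperplane $H_\infty$. Choose a smooth projective compactification $\Sigma$ of $V$ on which $\phi$ extends to $\phi:\Sigma\to\Sigma_0$. The composition of $c$ with $M(V)\to M(\Sigma)$ is a cycle $\bar\eta\in\mathrm{CH}_p(\Sigma)=\mathrm{CH}^p(\Sigma)$.

By Bertini's theorem, there is a dense open set $S\subset\check{\mathbb P}$ of hyperplanes $H$ missing the point $\phi(D)$, over which the varieties $Y_H=\phi^{-1}(H)$ form a smooth projective family $f:\mathcal Y\to S$ with connected fibers. Let $\tilde\eta$ be the pull-back of $\bar\eta$ to $\mathcal Y$.

The class $[c]$ is represented by a compact topological cycle in $V$, and $Y_H$ misses this cycle when $H$ is close to $H_\infty$. Since $S$ is connected, $\tilde\eta$ is homologically trivial on every fiber. Let $\xi\in H^1(S,R^{d-1}f_*\mathbb Q)$ be its class.

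**4.5. Proposition.** *The class $\xi$ is nonzero.*

*Proof. Step 1: passage to intersection cohomology.* Let $\mathcal I$ be the intersection complex of $\Sigma_0$, normalized to be $\mathbb Q$ on the smooth locus. The decomposition theorem for Hodge modules [24] gives a split projection $\rho:R\phi_*\mathbb Q_\Sigma\to\mathcal I$ which is generically the identity. We claim that
$$e:=\rho[\bar\eta]\in IH^d(\Sigma_0)$$
is nonzero.

View $[c]$ as a generator of $H_c^d(V)\simeq\mathbb Q(-p)$. Let $e_c$ be its image under
$$H^d_c(V)\to H^d_c(\phi^{-1}V')\xrightarrow{\ \rho\ }IH^d_c(V').$$
Then $e_c$ maps to $e$. Let $\mathbb D$ be the dualizing complex of $\Sigma_0$. By adjunction, the morphisms $R\phi_*\mathbb Q_\Sigma\to\mathbb D[-2d]$ form the one-dimensional space $H^0(\Sigma)$. So the composition of $\rho$ with the canonical map $\mathcal I\to\mathbb D[-2d]$ is the trace map. Thus $e_c$ maps to $\phi_*[c]\in H_d(V')$, and $e_c\ne0$ by (4.3).

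The class $e_c$ spans a Hodge structure of weight $d$. The kernel of $IH_c^d(V')\to IH^d(\Sigma_0)$ is a quotient of $H^{d-1}(\Sigma_0\setminus V',\mathcal I)$. This group has weights at most $d-1$, because $\Sigma_0\setminus V'$ is proper. Hence $e\ne0$.

*Step 2: the Radon transform.* Let $\mathcal H\subset\mathbb P\times\check{\mathbb P}$ be the incidence variety, with projections $a$ and $b$, and put $\mathcal K=Rb_*a^*\mathcal I$. Let $t$ be the hyperplane class of $\check{\mathbb P}$. Since $a$ is a projective bundle,
$$H^*(\check{\mathbb P},\mathcal K)=\bigoplus_{j=0}^{N-1}t^j\,a^*IH^*(\Sigma_0).\tag{4.5.1}$$

We use the following theorem of Brylinski [10], see also [6]. For a perverse sheaf $P$ on $\mathbb P$, the perverse cohomology sheaves of $Rb_*a^*P[N-1]$ are constant in nonzero degrees, and the one in degree zero defines an equivalence between the categories of perverse sheaves modulo constant ones. Together with the decomposition theorem, this gives
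$$\mathcal K\simeq\mathcal R[1-d-N]\oplus\mathcal K_0,\tag{4.5.2}$$
where $\mathcal R$ is a simple perverse sheaf and $\mathcal K_0$ is a sum of shifted constant sheaves.

We show that $\mathcal R$ has full support. Otherwise (4.5.1) and (4.5.2) would imply that
$$IH^{d-1}(\Sigma_0)\to H^{d-1}(\Sigma_0\cap H,\mathcal I)\tag{4.5.3}$$
is surjective for general $H$. Choose affine linear functions $y_1,\dots,y_d$ which are local coordinates at a smooth point of $V'$, and a small ball $B$ around that point. The cubic $y_1^3+y_2^2+\dots+y_d^2$ defines a hyperplane of $\mathbb P$. For a general hyperplane $H$ near it, $F=B\cap H$ is the Milnor fiber of an $A_2$ singularity. Its two vanishing cycles have intersection number $\pm1$, so the composition
$$H_c^{d-1}(F)\to H^{d-1}(\Sigma_0\cap H,\mathcal I)\to H^{d-1}(F)$$
is nonzero. But classes from $IH^{d-1}(\Sigma_0)$ vanish on $B$, hence on $F$. So (4.5.3) is not surjective, and $\mathcal R$ has full support.

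*Step 3: conclusion.* The complex $\mathcal K|_S$ is a direct factor of $Rf_*\mathbb Q$. Hence $\mathcal R$ is the intermediate extension of $\mathcal L[N]$, for a direct factor $\mathcal L$ of $R^{d-1}f_*\mathbb Q$. According to (4.5.2), write
$$a^*e=e_1+e_0\in IH^1(\check{\mathbb P},\mathcal L)\oplus H^d(\check{\mathbb P},\mathcal K_0).$$
The restriction $IH^1(\check{\mathbb P},\mathcal L)\to H^1(S,\mathcal L)$ is injective, as for any intermediate extension. It sends $e_1$ to the projection of $\xi$. So $\xi=0$ would imply $e_1=0$.

On the other hand, $e_0$ vanishes in the stalks over $S$, because $\tilde\eta$ is homologically trivial on the fibers. As $\mathcal K_0$ is constant, $e_0$ is divisible by $t$. So $\xi=0$ would give $a^*e=tu$, with $u$ of degree $d-2$. In (4.5.1), the class $tu$ lies in the summands with $1\le j\le p<N$, whereas $a^*e$ lies in the summand with $j=0$. This forces $e=0$, contrary to Step 1. ∎

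**4.6. Proof of Theorem (4.1).** By (4.5) and (1.1), there is $H\in S(\mathbb C)$ such that $\eta=\bar\eta|_Y$ is nonconstant, where $Y=Y_H$.

Work over $\mathbb C$. Under the duality isomorphism
$$\mathrm{Hom}(M(X)[m],M(\Sigma))=\mathrm{CH}^d(X\times\Sigma,m),$$
the morphism $\bar\eta\circ\zeta$ corresponds to $\zeta\times\bar\eta$. Restriction to $X\times Y$ corresponds to composition with the Gysin morphism in the triangle
$$M(\Sigma\setminus Y)\to M(\Sigma)\to M(Y)(1)[2].$$
Since $Y\cap D=\emptyset$, the morphism $\bar\eta\circ\zeta$ factors through $M(\Sigma\setminus Y)$ by (4.2). Hence $\zeta\times\eta=0$. ∎

**4.7. Proof of Theorem (0.3).** For $q=1$, assertion (a) follows from (0.1) and (1.4).

For $m\ge2q$ it is [23, (2.6)], and we recall the weight argument. Suppose $\zeta\times\eta=0$, and choose a model with $\zeta\times\tilde\eta=0$. Let $H$ be as in (1.3), and let $H_2=H^{2q}(\mathcal Y)(q)$, which has weights in $[0,2q]$. The nonzero class $[\tilde\eta]$ spans a direct factor of $W_0H_2$. So $cl(\zeta)\otimes[\tilde\eta]$ is nonzero in $\mathrm{Ext}^1(\mathbb Q,H\otimes W_0H_2)$. This group injects into $\mathrm{Ext}^1(\mathbb Q,H\otimes H_2)$, because $H\otimes H_2$ has weights at most $2q-m-1<0$. Thus $cl(\zeta\times\tilde\eta)\ne0$, a contradiction.

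Now let $q\ge2$ and $m<2q$. Take $(X,\zeta)$ as in (1.5), so that $p\le q$. By (1.5.1), Theorem (4.1) applies to the restriction of $\zeta$ to the affine variety $X^\circ=\prod_j(C_j\setminus\{o_j\})$. We obtain a nonconstant $\eta\in\mathrm{CH}^p_{\rm hom}(Y)$ such that $\zeta\times\eta$ vanishes on $X^\circ\times Y$.

For any smooth $Z$, the kernel of restriction from $C_j\times Z$ to $(C_j\setminus\{o_j\})\times Z$ consists of the classes $o_j\times\beta$, and these are killed by $\varpi_j$. Since $\zeta\times\eta$ is fixed by every $\varpi_j$, we can restore the points $o_j$ one at a time. It follows that $\zeta\times\eta=0$ on $X\times Y$.

Finally, $\eta\times\mathrm{pt}$ is a nonconstant, homologically trivial cycle of codimension $q$ on $Y\times\mathbb P^{q-p}$, and its product with $\zeta$ is zero. So (a) fails. ∎
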